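\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{{\it Proof:\/}}{\hspace*{1em}\hfill$\Box$\vskip 0.1in}

\newcommand{\EXPRI}{\textsc{Exponential Capacity Algorithm}}
\newcommand{\LOOK}{\textsc{Lookahead Algorithm}}
\newcommand{\LEVEL}{\textsc{Level Algorithm}}
\newcommand{\BACKUP}{\textsc{Backup Algorithm}}

\title{Sharp Competitive Ratios for Online Scheduling\\ of Equal and Bounded Length Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Weighted jobs with deadlines arrive online at a single machine, which may
  interrupt a job and resume it later. The objective is the total weight of the
  jobs that meet their deadlines. D\"urr, Je\.z and Nguyen asked for the optimal
  deterministic competitive ratio when every job has the same integer length $k$.
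  We determine it for every $k\geq2$: it equals
  $(2-\frac1k)(2+\frac1{k-1})^{1-1/k}$, which is $3\sqrt3/2$ for $k=2$ and tends
  to $4$ from below. The best previous upper bound was $4.24$. For lengths
  \emph{at most} $k$, where the ratio was known up to a factor of $3$, we
  determine it up to an additive $1$. It is $k/(\ln k-2\ln\ln k-1+o(1))$.
\end{abstract}

\section{Introduction}

A packet that crosses a link as a sequence of fixed size cells is useful only if
all its cells get through in time. Cells of different packets may alternate on the
link. When the link is overloaded, the sender has to decide which packets to give
up, without knowing what traffic will follow.

D\"urr, Je\.z and Nguyen~\cite{DJN} studied this situation as the scheduling
problem $1|\text{online-}r_j;\text{pmtn}|\sum w_j(1-U_j)$. A job $j$ becomes known
at its release time $r_j$, together with its processing time $p_j$, its deadline
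$d_j$ and its weight $w_j>0$. All times are integers. In each step the machine
processes one unit of one job, and it earns $w_j$ if all $p_j$ units of $j$ are
done by time $d_j$. An online algorithm is $R$-competitive if on every instance the
optimal offline schedule, that of the \emph{adversary}, earns at most $R$ times as
much. The main results of~\cite{DJN} are that the deterministic competitive ratio
lies between $2.598$ and $5$ if all $p_j=k$, and is $\Theta(k/\log k)$ if all
$p_j\leq k$.

\subsection{Our results}

Let $k\geq 2$ be known to the algorithm, and define
\[
  R_k=\min_{x>1}\frac{x^{2k-1}}{x^k-1}
     =\Bigl(2-\frac1k\Bigr)\Bigl(2+\frac1{k-1}\Bigr)^{1-1/k},
  \qquad
  Q_k=\min_{x>1}\Bigl(x^{k-1}+\frac1{x-1}\Bigr).
\]
We have two main results.
\begin{itemize}
\item For equal processing times, the deterministic competitive ratio is exactly
  $R_k$ (Theorems~\ref{thm:level}, \ref{thm:two} and~\ref{thm:lower}). This
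  settles the first open problem of~\cite{DJN} for all $k\geq2$. We have
  $R_2=3\sqrt3/2$, so the lower bound of~\cite{DJN} is tight for $k=2$. Further,
  $R_3\approx3.070$, $R_4\approx3.304$, $R_k<4$ and $R_k\to4$.
\item For bounded processing times, the deterministic competitive ratio lies
  between $Q_k$ and $Q_k+1$ (Theorems~\ref{thm:bounded}
  and~\ref{thm:lowerbounded}), and $Q_k=k/(\ln k-2\ln\ln k-1+o(1))$.
\end{itemize}
The same arguments settle some neighbouring cases.
\begin{itemize}
\item For $k\geq3$, the ratio is also exactly $R_k$ in the model with
  \emph{restarts}, where an interrupted job loses its progress.
\item For equal processing times and real release times and deadlines, the ratio
  is exactly $4$, both with resume and with restarts (Theorem~\ref{thm:four}).
\item For bounded processing times with $d_j-r_j<2p_j$ for all $j$, the ratio is
  exactly $Q_k$. This includes \emph{tight} jobs, those with $d_j=r_j+p_j$.
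\end{itemize}

\subsection{Related work}

\begin{description}
\item[Equal processing time, tight jobs] With real release times,
  Woeginger~\cite{Woe} proved that the optimal ratio is $4$. His algorithm aborts a
  job in favour of one twice as heavy. All our algorithms follow this idea of
  geometrically growing thresholds.
\item[Equal processing time, arbitrary deadlines] Here the adversary can
  postpone a job until the algorithm has completed it, and collect it on top of
  everything else. This costs an additive $1$ in the bound of $5$ in~\cite{DJN},
  and likewise in the recent bound of Borodin, He and Mottu~\cite{BHM} for
  benevolent weights. Zheng et al.~\cite{ZFC} obtained $4.56$ with restarts, by
  letting deadlines influence the decision to abort. Nguyen~\cite{Ngu} obtained
  $4.24$ in both preemption models, and this is the best earlier bound that we
  know of. The lower bound $3\sqrt3/2$ of~\cite{DJN} uses a construction of Chan
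  et al.~\cite{CLTW}. With restarts there is a randomized $3$-competitive
  algorithm~\cite{FPZ}.
\item[Unit processing time] For $k=1$ the deterministic ratio is the golden
  ratio, by the algorithm of Vesel\'y et al.~\cite{VCJS}. Together with our result,
  the equal processing time case is thus solved for every $k$.
\item[Bounded processing time] Ting~\cite{Ting} proved a lower bound of
  $k/(2\ln k)-1$. In~\cite{DJN} it was raised to $k/\ln k-o(1)$, and the \EXPRI{}
  was shown to be $(3+o(1))k/\ln k$-competitive. We use that same algorithm, with
  a different parameter and a new analysis.
\end{description}

\section{Preliminaries}\label{sec:prelim}

Step $t\geq0$ is the interval $[t,t+1)$. We write $C_j$ for the time at which the
algorithm completes $j$, and $y^+=\max\{y,0\}$. A job $j$ is \emph{startable} at
time $t$ if $r_j\leq t\leq d_j-p_j$. It is \emph{available} at $t$ if, in addition,
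the algorithm has not completed it by time $t$. A job completed by the algorithm is
\emph{early} if it is still startable at time $C_j$. Let $m(t)$ be the largest
weight of a job available at $t$, or $0$ if there is none, and let
$m[s,t]=\max\{m(s),\dots,m(t)\}$.

In the rest of this section all processing times equal $k$. A job startable at $t$
is \emph{flexible} at $t$ if it is also startable at $t+k$, and \emph{urgent}
otherwise. So a job that is run without a break from $t$ to $t+k$ is early exactly
if it is flexible at $t$. To \emph{start} a job will always mean to start it from
scratch. In the model with resume, the machine can idle in place of repeated units,
and we date the completion as if it had repeated them.

The first lemma is a version of the charging procedure in Section~4 of~\cite{DJN}.
It holds for real times as well.

\begin{lemma}\label{lem:blocks}
  Let $T$ exceed all deadlines, and let $[0,T)$ be partitioned into half-open
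  intervals of length at most $k$, called blocks. Then the adversary earns at most
  the total weight of the early jobs plus the sum, over all blocks, of the maximum
  of $m$ on the block.
\end{lemma}
\begin{proof}
  Join each job completed by the adversary to the blocks in which it is startable.
  These blocks are consecutive. Suppose that $n$ of the jobs have all their
  neighbours among $q$ consecutive blocks, with union $[s,s')$. The adversary
  processes these jobs after time $s$ and completes them strictly before $s'+k$.
  Hence $nk<(q+1)k$, so $n\leq q$. By Hall's theorem the jobs can be matched to
  distinct blocks. Let $t$ be the first moment in the block of $j$ at which $j$ is
  startable. Either $j$ is available at $t$, and $w_j\leq m(t)$, or $C_j\leq t$, and
  $j$ is early.
\end{proof}

For integer times, let $\Gamma(t)$ be the minimum of the sum of the block maxima of
$m$, over all partitions of the steps $0,\dots,t$ into blocks of at most $k$
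consecutive steps. Put $\Gamma(t)=0$ for $t<0$. Then
\begin{equation}\label{eq:cut}
  \Gamma(t)\leq\Gamma(s-1)+m[s,t]\qquad\text{whenever } s\leq t<s+k .
\end{equation}
A job $j$ completed by the algorithm yields a \emph{credit} of $(R_k-1)w_j$ if it is
early, and of $R_kw_j$ otherwise. Let $G(t)$ be the total credit of the jobs
completed by time $t$. We say that the algorithm has \emph{no debt} at time $t$ if
$\Gamma(t-1)\leq G(t)$. This holds at time $0$, and it is preserved by steps with
$m=0$. Lemma~\ref{lem:blocks} gives the following criterion.

\begin{lemma}\label{lem:debt}
  An algorithm that on every instance has no debt at some time beyond all
  deadlines is $R_k$-competitive.
\end{lemma}

\section{Bounded Processing Times}

Let $x>1$ attain the minimum in the definition of $Q_k$. Let $q_j$ be the number of
units of $j$ that the algorithm has yet to process. Job $j$ is \emph{pending} at
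time $t$ if $r_j\leq t$, $q_j>0$ and $t+q_j\leq d_j$.

\textsc{The Exponential Capacity Algorithm}~\cite{DJN}: In each step, process a
pending job of largest priority $w_jx^{1-q_j}$.

\begin{theorem}\label{thm:bounded}
  If all $p_j\leq k$, the \EXPRI{} is $(Q_k+1)$-competitive. If moreover
  $d_j-r_j<2p_j$ for all $j$, it is $Q_k$-competitive.
\end{theorem}
\begin{proof}
  Let $u(t)$ be the priority of the job processed in step $t$, or $0$ if the
  machine is idle. Unless that job is completed at time $t+1$, it stays pending and
  $u(t+1)\geq xu(t)$. So if $u(t)>0$, then some job is completed after time $t$, and
  the first such job $i$ satisfies
  \begin{equation}\label{eq:mono}
    u(t)\leq x^{t+1-C_i}w_i .
  \end{equation}

  Every early job is charged to itself. Let $j$ be any other job completed by the
  adversary, in steps $\tau_0<\dots<\tau_{p-1}$, where $p=p_j$. Put
  $\sigma_h=\tau_h-h$. Then $r_j\leq\sigma_h\leq d_j-p$. As $j$ is not early, it is
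  pending at $\sigma_h$, and so $w_jx^{1-p}\leq u(\sigma_h)$. We split the weight of
  $j$ unevenly among its units. Let $s_0=1$ and $s_h=x^h(1-1/x)$ for $h\geq1$, so
  that $s_0+\dots+s_{p-1}=x^{p-1}$. The unit in step $\tau_h$ charges
  $s_hw_jx^{1-p}$ to the first job $i$ that the algorithm completes after time
  $\sigma_h$. By~\eqref{eq:mono}, this charge is at most $x^{\tau_h+1-C_i}w_i$ if
  $h=0$, and at most $(1-1/x)x^{\tau_h+1-C_i}w_i$ if $h\geq1$.

  Now fix $i$. The units that charge $i$ occupy distinct steps $\tau$. Those with
  $\tau\geq C_i$ have $h\geq1$ and $\tau\leq C_i+k-2$, because $\sigma_h<C_i$. So the
  total charge from units is at most $w_i$ times
  \[
    \sum_{n\geq0}x^{-n}+\Bigl(1-\frac1x\Bigr)\sum_{n=1}^{k-1}x^n
    =\frac{x}{x-1}+x^{k-1}-1=Q_k .
  \]
  The self-charge adds at most $w_i$. If $d_j-r_j<2p_j$ for all $j$, no job is
  early and there are no self-charges.
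\end{proof}

To estimate $Q_k$, note that the minimiser satisfies $(k-1)x^{k-2}(x-1)^2=1$. Write
$x=e^{y/k}$. The equation forces $y=O(\log k)$ and then $y^2e^y=(1+o(1))k$, so
$y=\ln k-2\ln\ln k+o(1)$. Therefore
\[
  Q_k=\frac ky+(1+o(1))\frac k{y^2}=\frac{k}{\ln k-2\ln\ln k-1+o(1)} .
\]
The lower bound $Q_k$ is proved in the appendix.

\section{Identical Processing Times, upper bound}

From now on all processing times equal $k$. We begin with a simple algorithm that
shows how to pay for the early jobs, and then give the optimal algorithms. An
\emph{execution} of a job lasts from its start until it is completed or aborted.

\subsection{Real release times and deadlines}

\textsc{The Lookahead Algorithm}: Whenever the machine is free, start a heaviest
available job. Suppose that $J$ is running and is due to complete at time $C$. Let
$n$ be the largest weight of an uncompleted job other than $J$ that is already
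released and is startable at $C$, or $0$ if there is none. When new jobs arrive
before time $C$, first update $n$. Then abort $J$ and start the heaviest new job $H$
if $w_H>2w_J+n$.

\begin{theorem}\label{thm:four}
  The \LOOK{} is $4$-competitive, even for real release times and deadlines.
\end{theorem}
\begin{proof}
  Apply Lemma~\ref{lem:blocks} with the executions as blocks. Idle periods have
  $m=0$ and are cut arbitrarily. The value $n$ does not decrease during an
  execution. By induction, every job is a heaviest available one when it is started,
  and during the execution of $J$ we have $m\leq2w_J+n$. So the maximum of $m$ on
  an aborted execution is less than the weight of the aborting job. On a completed
  execution it is at most $2w_J+n$, where $n$ is at most the weight of the job
  started at time $C$, if $n>0$. We charge this term $n$ to that job.

  Consider a maximal chain of executions, each aborted by the next, with weights
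  $w_1,\dots,w_\ell$. The last one is completed. Since $w_{i+1}>2w_i$, the chain is
  charged at most
  \[
    w_1+(w_2+\dots+w_\ell)+2w_\ell\leq4w_\ell-w_1 .
  \]
  An aborting job has $w_H>n$, so it is not startable at $C$ and cannot become early
  in this execution. Hence the last job is early only if $\ell=1$, and then the
  spare $w_1$ pays for it.
\end{proof}

This is optimal for real times by Woeginger's lower bound~\cite{Woe}.

\subsection{The case $k\geq3$}

Write $R=R_k$ and let
\[
  \beta=1-\frac1k,\qquad b=1+\beta,\qquad z=(b/\beta)^{1/k},\qquad Z=z^{k-1}.
\]
Then $R=bZ$ and $b=\beta z^k=\beta zZ$. We will often use
\begin{equation}\label{eq:z}
  \beta z<1<\beta z^2,\qquad\text{and hence}\qquad b<Z .
\end{equation}
Indeed, $\beta^{-k}=(1+\frac1{k-1})^k>2+\frac1{k-1}=z^k$ by Bernoulli's inequality,
and $\beta^{-k}\leq4<z^{2k}$. We need two more constants,
\[
  \mu=1-\frac z{2+\beta},\qquad c=\frac{b^2}{1+\beta z}-1 .
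\]
From $\beta<\beta z<1$ we get $1-2/k<b^2/2-1<c<\beta$. As $k$ grows, $z$ decreases,
while $\mu$ and $b\mu$ increase. Also $\mu<2/3$. The first values, truncated to
three decimals, are these.
\[
\begin{array}{c|ccccccc}
  k & z & \mu & b\mu & c & \beta z^2 & \beta z^3 & Z\\ \hline
  3 & 1.357 & 0.491 & 0.818 & 0.458 & 1.228 & 1.666 & 1.842\\
  4 & 1.235 & 0.550 & 0.963 & 0.589 & 1.145 & 1.415 & 1.887\\
  5 & 1.176 & 0.579 & 1.043 & 0.669 & 1.106 & 1.301 & 1.913
\end{array}
\]

Every execution will have a \emph{base value} $v$. The threshold for aborting it
starts from $v$ and grows by a factor of $z$ per step. A job that may become early
yields less credit, so its base value is smaller than its weight. A heavy flexible
job is usually left waiting, and this raises the threshold further.

Consider an execution that starts at time $s$, of a job of weight $w=m(s)$, with base
value $v$. Define
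\[
  M_i=m[s,s+i],\qquad e_i=\bigl(M_i-\max\{w,z^iv\}\bigr)^+,\qquad
  \Lambda_a=z^a\Bigl(v+\frac1b\max_{0\leq i<a}z^{-i}e_i\Bigr).
\]
Note that $e_0=0$. We call $a\in\{1,\dots,k-1\}$ a \emph{record} if
$m(s+a)>M_{a-1}$. In that case we fix a job of weight $M_a$ available at $s+a$, and
call the record urgent or flexible according to the status of that job at $s+a$.

\textsc{The Level Algorithm}:
\begin{enumerate}
\item If the machine is free at time $t$ and $w'=m(t)>0$, start an available job of
  weight $w'$. Its base value is $\beta w'$ if an execution with $M_{k-1}\leq w'$
  was completed at time $t$. Otherwise it is $(1+c)w'/b$.
\item At an urgent record $a$ with $M_a>\Lambda_a$, abort, and start the job of the
  record with base value $M_a$.
\item At a flexible record $a$ with $M_a>\Lambda_a/\mu$, abort, and start the job of
  the record with base value $(1+\beta\mu)M_a/b$.
\end{enumerate}
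In all cases $v\geq2w/3$. Since $Z>b\geq5/3$, also $Zv\geq w$.

\begin{theorem}\label{thm:level}
  For $k\geq3$ the \LEVEL{} is $R_k$-competitive. It never resumes a job.
\end{theorem}

For an execution as above, let $g$ be the credit that it would yield if completed at
time $s+k$. We call the execution \emph{safe} if there are numbers
$D_0,\dots,D_{k-1}$ such that, for all $0\leq i<k$,
\begin{align}
  \Gamma(s+i)&\leq G(s)+D_i+m[s,s+i], \tag{S1}\\
  D_i+\max\{w,z^iv\}&\leq bz^iv, \tag{S2}\\
  D_i+Zv&\leq g. \tag{S3}
\end{align}
Thus $D_i$ bounds the debt if a block ends with step $s+i$. Condition (S1) refers to
the actual values of $m$, whether or not the execution is aborted before $s+i$.
We will show that all executions are safe.

\begin{lemma}\label{lem:start}
  An execution with base value $v=(1+c)w/b$ is safe if $\Gamma(s-1)\leq G(s)+cw$.
\end{lemma}
\begin{proof}
  Take $D_i=cw$. Then (S1) follows from~\eqref{eq:cut}. We have $cw+w=bv$, and
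  $cw\leq\beta v$ because $c\leq\beta$. This gives (S2). Finally, $b+Z=(1+\beta z)Z$
  implies $cw+Zv+w=(1+c)(b+Z)w/b=Rw$, which gives (S3).
\end{proof}

\begin{lemma}\label{lem:abort}
  If a safe execution is aborted, the next execution is safe.
\end{lemma}
\begin{proof}
  Let it be aborted at time $t=s+a$ by a job of weight $w'=m(t)$, with base value
  $v'$. Note that $G(t)=G(s)$. Put $D_{k+i}=D_i+M_i$ for $0\leq i<a$, and
  $D'_j=D_{a+j}$ for $0\leq j<k$.

  Since $a$ is a record, $m[s',t+j]=m[t,t+j]$ for all $s\leq s'\leq t$. So for
  $a+j<k$, the new condition (S1) is the old one. For $a+j=k+i$ it follows from the
  old condition for $i$, by applying~\eqref{eq:cut} to the $k$ steps
  $s+i+1,\dots,t+j$.

  By (S2) we have $D_i\leq\beta z^iv$ and
  $D_i+M_i\leq bz^iv+e_i=\beta z^{k+i}(v+z^{-i}e_i/b)$. Therefore
  \[
    D'_j\leq\beta z^j\Lambda_a\qquad(0\leq j<k).
  \]

  If the record is urgent, then $D'_j\leq\beta z^jw'$, $v'=w'$, and the new credit is
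  $Rw'=bZw'$. Both (S2) and (S3) follow.

  If it is flexible, then $D'_j\leq\beta\mu z^jw'$ and
  $v'=(1+\beta\mu)w'/b\geq\mu w'$. So $D'_j\leq\beta z^jv'$ and
  $D'_j+w'\leq bz^jv'$, which is (S2). For (S3) it suffices that
  \[
    \beta\mu Z+(1+\beta\mu)Z/b+1=R .
  \]
  After multiplication by $b/Z=\beta z$ this reads
  $1+\beta\mu(2+\beta)+\beta z=b^2$, which holds by the definition of $\mu$.
\end{proof}

Before turning to completions, we bound the weights that an execution tolerates. Let
$\lambda_0=1$ and $\lambda_a=(\beta+\lambda_{a-1})/(b\mu)$. Then
$\lambda_1=1/\mu>3/2$, and by induction the sequence is increasing.

\begin{lemma}\label{lem:growth}
  In a completed execution, $M_a\leq\lambda_az^av$ for $1\leq a<k$. If $k\geq4$, then
  $\lambda_a\leq a+1$ for $a<k$. If $k=3$, then $\lambda_2<3.31$.
\end{lemma}
\begin{proof}
  We use induction on $a$. The bounds for smaller indices, and $e_0=0$, give
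  $e_i\leq(\lambda_i-1)z^iv$ for $i<a$. Hence
  \[
    \Lambda_a\leq z^av\Bigl(1+\frac{\lambda_{a-1}-1}b\Bigr)=\mu\lambda_az^av .
  \]
  If $a$ is a record, then $M_a\leq\Lambda_a/\mu$, since there was no abort.
  Otherwise $M_a=M_{a-1}$, and we use the induction hypothesis, or
  $M_0=w\leq3v/2$ if $a=1$.

  For $k\geq4$ we have $b\mu\geq1-1/k^2$, by the table and the monotonicity of $b\mu$.
  For $a<k$ also $(\beta+a)/(a+1)\leq1-1/k^2$. So $\lambda_{a-1}\leq a$ implies
  $\lambda_a\leq a+1$. For $k=3$ we compute $\lambda_2=3.302\ldots$
\end{proof}

\begin{lemma}\label{lem:heavy}
  If a safe execution is completed at time $t$ and $w'=m(t)\geq M_{k-1}$, the next
  execution is safe.
\end{lemma}
\begin{proof}
  Put $D'_i=(M_i-Zv)^+$. Apply~\eqref{eq:cut} to the $k$ steps $s+i+1,\dots,t+i$. The
  maximum of $m$ on them is $m[t,t+i]$. By (S1), (S3) and $G(t)=G(s)+g$,
  \[
    \Gamma(t+i)\leq G(s)+D_i+M_i+m[t,t+i]\leq G(t)+D'_i+m[t,t+i],
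  \]
  which is the new condition (S1).

  Scale the weights so that $w'=1$. The new base value is $\beta$. In view
  of~\eqref{eq:z} and $R=Z+\beta Z$, conditions (S2) and (S3) follow from
  \[
    D'_0+1\leq b\beta,\qquad D'_1+1\leq b\beta z,\qquad
    D'_i\leq\beta^2z^i\ \ (i\geq2),\qquad D'_i\leq Z-1\ \ (i\geq0).
  \]
  The first holds as $D'_0=0$ and $b\beta\geq10/9$. For $i\geq1$,
  Lemma~\ref{lem:growth} and $M_i\leq1$ give $D'_i\leq(1-z^{k-1-i}/\lambda_i)^+$.

  If $k\geq4$, then $D'_i\leq1-1/k=\beta$, which is less than both $\beta^2z^2$ and
  $Z-1$ by~\eqref{eq:z}. Moreover $\mu z^{k-2}>0.55\sqrt2$, so $D'_1<0.23$, while
  $b\beta\geq21/16$.

  If $k=3$, then $D'_1<0.34$ and $D'_2<0.70$, while $b\beta z>1.5$,
  $\beta^2z^2>0.81$ and $Z-1>0.84$.
\end{proof}

\begin{lemma}\label{lem:light}
  If a safe execution is completed at time $t$ and $w'=m(t)<M_{k-1}$, then
  $\Gamma(t-1)\leq G(t)+cw'$.
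\end{lemma}
\begin{proof}
  Conditions (S1) and (S3) for $i=k-1$, together with $Zv\geq w$, give
  $\Gamma(t-1)\leq G(t)+e_{k-1}$. We show that $e_{k-1}\leq cw'$. If there is no
  record, then $e_{k-1}=0$. So let $a$ be the last record.

  The job of a flexible record $i$ is still available at $t$, so $M_i\leq w'$. Hence
  $a$ is urgent, and every flexible record has $1\leq i\leq k-2$. By
  Lemma~\ref{lem:growth} it also has $e_i\leq(1-1/\lambda_i)w'$. Let $E$ be the
  maximum of $z^{-i}e_i$ over the flexible records, or $0$ if there are none.

  We claim that $e_i\leq z^iE$ for all $i$, and $e_i\leq z^iE/b$ for urgent records.
  This follows by induction. If $i\geq1$ is not a record, then $e_i\leq e_{i-1}$. If it
  is an urgent record, then $M_i\leq\Lambda_i\leq z^iv+z^iE/b$. Consequently
  \[
    e_{k-1}\leq e_a\leq\frac{ZE}b=\frac E{\beta z}
    \leq w'\max_{1\leq i\leq k-2}\varphi_i,
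    \qquad\text{where }\varphi_i=\frac{1-1/\lambda_i}{\beta z^{i+1}} .
  \]

  For $k=3$ we have $\varphi_1=(1-\mu)/(\beta z^2)<0.42<c$. For $k\geq4$ we use
  $1-1/\lambda_i\leq i/(i+1)$ and~\eqref{eq:z} to show that $\varphi_i\leq1-2/k<c$.
  \begin{itemize}
  \item $\varphi_1<1/2\leq1-2/k$.
  \item $\varphi_2\leq2/(3\beta z^3)$. This is less than $0.48$ for $k=4$, less than
    $0.52$ for $k=5$, and less than $2/3\leq1-2/k$ for $k\geq6$.
  \item For $3\leq i\leq k-2$ we have $1/(\beta z^{i+1})\leq1/(\beta z^4)<\beta$, so
    $\varphi_i<\beta\,\frac{k-2}{k-1}=1-2/k$.
  \end{itemize}
  This proves the lemma.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:level}:\/}
We show by induction that every execution is safe, and that there is no debt
whenever the machine is idle. An execution that starts at time $0$ or after an idle
step is safe by Lemma~\ref{lem:start}. One that follows an abort is safe by
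Lemma~\ref{lem:abort}. One that directly follows a completion is safe by
Lemma~\ref{lem:heavy}, or by Lemmas~\ref{lem:light} and~\ref{lem:start}. If no job
is available after a completion, Lemma~\ref{lem:light} with $w'=0$ shows that there
is no debt, and this persists while the machine is idle. In the end the machine is
idle, so Lemma~\ref{lem:debt} applies.
\hspace*{1em}\hfill$\Box$

\subsection{The case $k=2$}

The estimates above fail for $k=2$. We make up for the loss by resuming: a job that
would become early can be interrupted for one other job and still be finished. Here
$R=3\sqrt3/2>2.598$.

Suppose that at time $t$ the algorithm has a \emph{current} job $J$ with one unit
left. We call $(A,B)$ a \emph{debt pair} at time $t$ if
\[
  \Gamma(t)\leq G(t)+A+\max\{m(t),w_J\}\qquad\text{and}\qquad
  \Gamma(t-1)\leq G(t)+B .
\]
Increasing the entries preserves this property. By~\eqref{eq:cut}, if $m(t)>w_J$ and
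the algorithm starts a job of weight $m(t)$ in step $t$, then
\begin{equation}\label{eq:switch}
  (B,\;A+m(t))\ \text{ is a debt pair at time } t+1 .
\end{equation}

An algorithm with a current job will be in one of seven states, and will have a
\emph{scale} $u$. The invariant is that $(Au,Bu)$ is a debt pair and that finishing
$J$ in step $t$ yields a credit of at least $gu$, with $A,B,g$ from the table. The
last two columns are used by the algorithm.
\[
\begin{array}{c|ccc|cc}
  \text{state} & A & B & g & \ell & \text{target}\\ \hline
  U   & R/3  & 1.5   & R     & 4.2  & L_2\\
  L_1 & 0.59 & 1     & 1.598 & 2.45 & L_2\\
  L_2 & 0.45 & 1.26  & 1.598 & 2.8  & L_2\\
  L_3 & 0.39 & 1.3   & 1.598 & 2.9  & L_2\\
  S_1 & 1    & 1.598 & 2.618 & 3.9  & L_2\\
  S_2 & 1.26 & 1.598 & 2.982 & 4.2  & L_3\\
  S_3 & 1.3  & 1.598 & 3.138 & 4.4  & L_3
\end{array}
\]
Let $(A_i,B_i)$ be the entries of row $L_i$, and $x_i=1.598-A_i$. Thus
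$x_1=1.008$, $x_2=1.148$ and $x_3=1.208$. The states have the following meaning.
\begin{description}
\item[State $U$:] $J$ is not startable at $t+1$, and $u=w_J$.
\item[State $L_i$:] $J$ is startable at $t+1$, and $u=w_J$. If a rule below leads to
  $L_i$ with a job that is not startable at $t+1$, the algorithm enters $U$ instead.
  This is legitimate because $(A_i,B_i)\leq(R/3,1.5)$.
\item[State $S_i$:] $J$ is not startable at $t+1$, and there is a \emph{backup} job
  $N$ with one unit left, which can be finished in step $t+1$. Moreover
  $w_J\geq x_iw_N$, and $(B_iw_N,\,A_iw_N+w_J)$ is a debt pair. The scale is
  $u=w_J/x_i\geq w_N$. These conditions imply the invariant in row $S_i$.
\end{description}
Every row satisfies
\begin{equation}\label{eq:table}
  w_J\leq(g-A)u,\qquad B\leq g,\qquad 0.41\,\ell\leq g-A,\qquad
  (B/\ell,\,1+A/\ell)\leq(A^*,B^*),
\end{equation}
where $(A^*,B^*)$ are the entries of the target row.

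\textsc{The Backup Algorithm}: When the machine is free, start a heaviest available
job, if there is one, and enter $L_1$. When there is a current job $J$ at time $t$,
let $y=m(t)$.
\begin{enumerate}
\item If $y\leq(g-A)u$, finish $J$. The machine becomes free.
\end{enumerate}
Otherwise $y>w_J$. Let $H$ be an available job of weight $y$.
\begin{enumerate}
\setcounter{enumi}{1}
\item Suppose that $H$ is flexible. If $y>\ell u$, start $H$ and enter the target
  state. If not, finish $J$. The machine becomes free.
\item Suppose that $H$ is urgent.
  \begin{enumerate}
  \item In state $U$, start $H$ and stay in $U$.
  \item In state $L_i$, start $H$, keep $J$ as the backup, and enter $S_i$.
  \item In state $S_i$, let $\theta=2B_iw_N+1.2(w_J-x_iw_N)$. If $y>\theta$, start $H$
    and enter $U$. If not, finish $J$, make $N$ the current job, and enter $L_1$.
  \end{enumerate}
\end{enumerate}
The progress of any job that is neither current nor the backup is forgotten.

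\begin{theorem}\label{thm:two}
  For $k=2$ the \BACKUP{} is $3\sqrt3/2$-competitive.
\end{theorem}
\begin{proof}
  We check that every rule preserves the invariant, and that there is no debt when
  the machine is idle. The theorem then follows from Lemma~\ref{lem:debt}. If a job
  of weight $w=m(t)$ is started at a time $t$ with no debt, then $(0,w)$ is a debt
  pair at $t+1$, which fits $L_1$.

  \emph{Rule 1.} We have $Au+\max\{y,w_J\}\leq gu$, so there is no debt at time $t+1$.

  \emph{Rule 2.} If $y>\ell u$, the new pair $(Bu,Au+y)$ is at most $(A^*y,B^*y)$
  by~\eqref{eq:table}. Otherwise $H$ is still available at $t+1$, so a job of weight
  $w'=m(t+1)\geq y$ is started then. Apply~\eqref{eq:cut} to the steps $t+1,t+2$ and
  to the steps $t,t+1$. This shows that
  \[
    \bigl(y-(g-A)u,\ \ w'-(g-B)u\bigr)
  \]
  is a debt pair at $t+2$. Since $(g-A)u\geq0.41\ell u\geq0.41y$, it is at most
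  $(0.59w',w')$, which fits $L_1$.

  \emph{Rule 3(a).} Here $y>\sqrt3\,u$, so the new pair $(1.5u,\,Ru/3+y)$ is at most
  $(Ry/3,\,1.5y)$.

  \emph{Rule 3(b).} Here $y>x_iw_J$, and~\eqref{eq:switch} gives the pair required in
  $S_i$. As $J$ is startable at $t+1$, we have $d_J\geq t+3$. So $J$ can be finished in
  step $t+2$, right after $H$.

  \emph{Rule 3(c).} Scale so that $w_N=1$, and write $w_J=x_i+\delta$ with
  $\delta\geq0$. Then $(B_i,\,1.598+\delta)$ is a debt pair, and
  $\theta=2B_i+1.2\delta\geq2$.

  If $y>\theta$, then $1.598+\delta\leq R\theta/3$ and $B_i\leq\theta/2$. So the new
  pair $(1.598+\delta,\,B_i+y)$ fits $U$.

  If $y\leq\theta$, finishing $J$ yields the credit $R(x_i+\delta)$. We
  apply~\eqref{eq:cut} to the steps $t,t+1$, and use
  $\max\{y,m(t+1)\}\leq\theta-1+\max\{m(t+1),1\}$. With $N$ as the current job, we
  obtain at time $t+1$ the debt pair
  \[
    \bigl(0.598+\delta+\theta-R(x_i+\delta),\ \ B_i+\theta-R(x_i+\delta)\bigr).
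  \]
  Both entries decrease with $\delta$, as $R>2.2$. For $\delta=0$ and $i=1,2,3$ the
  pair is at most $(0,\,0.39)$, $(0.14,\,0.80)$ and $(0.06,\,0.77)$, respectively. All
  three fit $L_1$.
\end{proof}

\section{Identical Processing Times, lower bound}

As in~\cite{CLTW,DJN}, the adversary releases a tight job in every step. Those
papers define the weights by a recurrence. We use Gaussian weights instead. Their
growth rate changes slowly, so locally they look like a geometric sequence.

\begin{lemma}\label{lem:gauss}
  Let $k\geq2$, and let $I$ be an infinite set of integers that contains $-1$ and has
  largest element $k-1$. Let $1<\rho<\inf_{x>1}\sum_{i\in I}x^i$. Then there are
  positive numbers $a_0,\dots,a_n$ such that, with $a_t=0$ for all other $t$,
  \[
    \sum_{i\in I}a_{t+i}\geq\rho\,a_t\qquad(0\leq t\leq n).
  \]
\end{lemma}
\begin{proof}
  Fix $\rho'$ strictly between $\rho$ and the infimum. We first find a finite set
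  $I_0\subset I$ with $\sum_{i\in I_0}x^i>\rho'$ for all $x>0$. Outside
  $[1/\rho',\rho']$, one of the terms $x^{-1}$ and $x^{k-1}$ suffices. At each point of
  this interval some finite partial sum exceeds $\rho'$, since for $x\leq1$ the series
  diverges. Compactness gives $I_0$, and we include $-1$ and $k-1$ in it.

  Let $N=\max_{i\in I_0}|i|$, and choose $\epsilon>0$ with
  $e^{-\epsilon N^2}\rho'\geq\rho$. For a large integer $h$, put
  $a_t=e^{-\epsilon t^2}$ for $|t|\leq h$. If $t$ and $t+i$ are both in this range, then
  \[
    a_{t+i}/a_t=x^ie^{-\epsilon i^2},\qquad\text{where }x=e^{-2\epsilon t}.
  \]
  For $|t|\leq h-N$ the terms $i\in I_0$ give the inequality. If $h$ is large enough,
  the single term $i=-1$ gives it for $t>h-N$, and the single term $i=k-1$ gives it for
  $t<-h+N$. Finally we shift the indices by $h$.
\end{proof}

\begin{theorem}\label{thm:lower}
  If all processing times equal $k\geq2$, no deterministic algorithm has competitive
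  ratio less than $R_k$, even on tight jobs.
\end{theorem}
\begin{proof}
  Let $1<\rho<R_k$. Apply Lemma~\ref{lem:gauss} to $I=\{k-1,\,-1,\,-1-k,\,-1-2k,\dots\}$,
  for which $\sum_{i\in I}x^i=x^{2k-1}/(x^k-1)$. At each time $t=0,\dots,n$ the
  adversary releases a tight job of weight $a_t$, unless the algorithm has already
  completed a job.

  If the algorithm completes nothing, its ratio is infinite. Otherwise, let the first
  job that it completes be the one released at time $t$. It has then lost all other
  released jobs, so it earns $a_t$. The jobs with release times $t+i\in[0,n]$, $i\in I$,
  have all been released, and they do not overlap. The adversary completes them and
  earns at least $\rho a_t$.
\end{proof}

\paragraph{Discussion} For tight jobs, resuming and restarting are both useless, so
the bound holds in both models. It also holds if an additive constant is allowed in
the definition of competitiveness, since the weights can be scaled. Together with
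Theorems~\ref{thm:level} and~\ref{thm:two}, it shows that for $k\geq2$ arbitrary
deadlines are no harder than tight ones. This is false for $k=1$, where tight jobs
can be scheduled optimally online.

\section{Conclusion}

The deterministic ratio for equal processing times with resume is now known for every
$k$. With restarts, the case $k=2$ remains open, because the \BACKUP{} resumes jobs.

For bounded processing times a gap of $1$ is left, and it is caused entirely by the
early jobs. Can it be removed, as it was for equal processing times? Our results do
not address the questions on randomized algorithms raised in~\cite{DJN}.

\appendix

\section{Lower Bound for Bounded Processing Times}

The lower bound of~\cite{DJN} sets one long job against a stream of unit jobs. We
release a new long job in every step.

\begin{theorem}\label{thm:lowerbounded}
  If processing times are at most $k\geq2$, no deterministic algorithm has competitive
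  ratio less than $Q_k$, even on tight jobs of lengths $1$ and $k$.
\end{theorem}
\begin{proof}
  Let $1<\rho<Q_k$. Apply Lemma~\ref{lem:gauss} to $I=\{k-1,\,-1,\,-2,\,-3,\dots\}$, for
  which $\sum_{i\in I}x^i=x^{k-1}+1/(x-1)$. At each time $t=0,\dots,n$, unless the
  algorithm has already completed a job, the adversary releases a tight unit job of
  weight $a_t$. If $t+k-1\leq n$, it also releases a tight job of length $k$ and weight
  $a_{t+k-1}$. Thus every job with deadline $t+1$ has weight $a_t$.

  We may assume that the algorithm completes a job. Let its first completion occur at
  time $t+1$. It earns $a_t$, and all other released jobs are lost. The adversary
  completes the unit jobs released before time $t$, followed by the long job released at
  time $t$, if there is one. It earns $\sum_{i\in I}a_{t+i}\geq\rho a_t$.
\end{proof}

\end{document}
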